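\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\tr}{^{\mathsf{T}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\wt}{wt}
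\DeclareMathOperator*{\Coeff}{Coeff}

\begin{document}
\title{Topology of singular $U(2,1)$ representation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the ordinary Betti numbers of the moduli spaces of
representations of a surface group in $U(2,1)$, $SU(2,1)$ and
$PU(2,1)$ in the non-coprime case, for every genus and every Toledo
invariant. This removes the coprimality hypothesis from a theorem of
Gothen. The main step is a formula for the Betti numbers of the moduli
spaces of rank $2$ Bradlow pairs at critical values of the parameter.
It comes from the relative position of two filtrations on the
irreducible representations of $Sp(4)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented surface $X$ of genus $g\geq 2$. As in
\cite{gothen}, write $\cM_{d_1,d_2}$ for the moduli space of reductive
representations in $U(2,1)$ of the universal central extension of
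$\pi_1X$ whose associated $U(2)$- and $U(1)$-bundles have degrees
$d_1$ and $d_2$. It is non-empty when $|d_1-2d_2|\leq 3g-3$, and then
it is connected by a theorem of Xia \cite{xia}. Put $d=d_1+d_2$. The
representations of $\pi_1X$ itself are those with $d=0$.

Gothen \cite{gothen} computed the Betti numbers of $\cM_{d_1,d_2}$,
and of its $SU(2,1)$ analogue, under the hypothesis $(d,3)=1$, which
makes these spaces smooth. Logares \cite{logares} treated a parabolic
version, and Mozgovoy and Schiffmann \cite{ms} counted semistable
$U(p,q)$-Higgs bundles over finite fields. For $d$ divisible by $3$,
Wentworth and Wilkin \cite{ww2} computed the \emph{equivariant} Betti
numbers. Neither these nor point counts determine the Betti numbers of
a singular moduli space, and to our knowledge the latter have not been
found. The corresponding problem was solved for $SU(2)$ by Cappell,
Lee and Miller \cite{clm}, and for $SL(2,\C)$ by Daskalopoulos,
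Wentworth and Wilkin \cite{dww}.

Here we compute the ordinary Betti numbers of $\cM_{d_1,d_2}$ whenever
$3$ divides $d$. The answer for $U(2,1)$ and $PU(2,1)$ is
Theorem~\ref{thm:U21}, and the answer for $SU(2,1)$ is
Theorem~\ref{thm:SU21}. Both are explicit finite sums; see
\eqref{eq:g2} and \eqref{eq:g3} for examples. Together with
\cite{gothen} they cover all components in all degrees. On the way we
extend Thaddeus' calculation \cite{thaddeus} of the Betti numbers of
moduli spaces of rank $2$ pairs, in its version with varying
determinant, to the critical values of the stability parameter
(Theorem~\ref{thm:pairs}).

Two steps of the argument follow earlier work. As in \cite{dww},
Hitchin's circle action \cite{hitchin} reduces the problem to the
minimum of the Morse function, the other critical submanifolds being
those found by Gothen. As in \cite{clm}, we compare the ordinary and
the equivariant cohomology of the minimum by restricting to the
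reducible locus. What has to be found is the rank of this restriction
map. For $SU(2)$ the reducible locus is a Kummer variety, and the
Lefschetz decomposition gives the rank. For $U(2,1)$ with non-zero
Toledo invariant it is $S^mX\times\Jac X$. The Lefschetz decomposition
which describes the restricted classes is then not compatible with the
relations in the cohomology of $S^mX$. Most of the paper is spent on
this point.

The resulting correction term is a polynomial $C_m(t)$ which has no
counterpart in the smooth case. It measures the failure of purity of
the cohomology (Proposition~\ref{prop:weights}).

We do not obtain the analogous result for $U(n,1)$ with $n\geq 3$. The
maximal component for that group has the moduli space of semistable
bundles of rank $n-1$ and degree $0$ as a factor \cite{bgg}, so a
general answer would have to include the ordinary Betti numbers of all
these spaces.

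Section~\ref{sec:higgs} reduces the problem to pairs, and
Section~\ref{sec:pairs} reduces it further to the calculation of a
cokernel. That calculation occupies Section~\ref{sec:cokernel}. The
Poincar\'e polynomials are assembled in Section~\ref{sec:poincare},
and Section~\ref{sec:fixed} deals with fixed determinant.

\section{Higgs bundles and the nilpotent cone}
\label{sec:higgs}

Choose a complex structure on $X$, with canonical bundle $K$.
Cohomology has rational or complex coefficients, and $P_t$ denotes the
Poincar\'e series. We put $[r]=1+t^2+\dots+t^{2r-2}$ for $r>0$ and
$[r]=0$ for $r\leq 0$. By Macdonald \cite{macdonald}, the symmetric
product $S^iX$ has Poincar\'e polynomial
\[
  S_i=\Coeff_{x^i}\frac{(1+xt)^{2g}}{(1-x)(1-xt^2)}.
\]

The space $\cM_{d_1,d_2}$ is homeomorphic to the quasi-projective
moduli space of poly-stable Higgs bundles $(E_1,E_2,\beta,\gamma)$;
see \cite{bgg,schmitt}. Here $E_1$ and $E_2$ have ranks $2$ and $1$
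and degrees $d_1$ and $d_2$, the Higgs field consists of maps
\[
  \beta\colon E_2\to E_1\otimes K,\qquad
  \gamma\colon E_1\to E_2\otimes K,
\]
and slope stability is tested on invariant subbundles compatible with
the splitting $E_1\oplus E_2$.

Suppose that $3$ divides $d$. After tensoring by a line bundle and
possibly dualizing we may assume that
\[
  (d_1,d_2)=(-k,k),\qquad 0\leq k\leq g-1.
\]
In terms of the original degrees, $k=|d_1-2d_2|/3$. Write
$\cM_k=\cM_{-k,k}$. Fix a line bundle $L$ of degree $k$ and let
$\cM'_k$ be the locus where $E_2\cong L$. Tensoring gives
\begin{equation}\label{eq:product}
  \cM_k\cong\cM'_k\times\Jac X,
\end{equation}
and $\cM'_k\cong\cM_k/\Jac X$ is the corresponding component of the
$PU(2,1)$ representation space.

The Hitchin map $\gamma\beta\colon\cM'_k\to H^0(K^2)$ is proper, and
it is homogeneous of degree $2$ under scaling of the Higgs field. Its
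zero fibre, the nilpotent cone $\cC$, is therefore projective and has
the same cohomology as $\cM'_k$. Let $\cN\subseteq\cC$ be the locus of
poly-stable objects with $\gamma=0$.

To describe $\cN$ we need pairs. Let $m\geq0$ and $k\geq1$ be any
integers. A \emph{pair} $(V,\Phi)$ is a rank $2$ bundle of degree
$2m+k$ with a non-zero section. Call it semistable if $\Phi$ has at
most $m$ zeros and $V$ has no line subbundle of degree greater than
$m+k$. This is Bradlow's condition \cite{bradlow} at the critical
parameter $m+k$. Geometric invariant theory gives a projective moduli
space $N(m,k)$ of semistable pairs \cite{schmitt,thaddeus}. Put
\begin{equation}\label{eq:r}
  r_j=g-1+2m+k-2j.
\end{equation}

\begin{prop}\label{prop:cone}
Let $0\leq k\leq g-1$ and $m=2g-2-2k$, so that $r_j=5g-5-3k-2j$. The
space $\cN$ is homeomorphic to $N(m,k)$ if $k>0$, and to the moduli
space of semistable bundles of rank $2$ and degree $0$ if $k=0$. The
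complement $\cC\setminus\cN$ has a stratification by the total spaces
$\cC_j$, $0\leq j<m$, of vector bundles of rank $r_j$ over
$S^jX\times S^{j+3k}X$. Moreover
\[
  P_t(\cM'_k)=P_t(\cN)+\sum_{j=0}^{m-1}t^{2r_j}S_jS_{j+3k}.
\]
\end{prop}

\begin{proof}
Suppose that $\gamma=0$. If $k=0$ then $E_1$ is invariant of degree
$0$, so poly-stability forces $\beta=0$. If $k>0$ then $\beta\neq0$,
and the stability condition is that of the pair
$(E_1\otimes L^{-1}K,\beta)$. In both cases $\cN$ is the image of the
stated projective variety under an injective morphism.

Now take a poly-stable object with $\gamma\neq0$ and $\gamma\beta=0$.
Then $\beta\neq0$, since otherwise $E_2$ would destabilize or split
off. Let $F\subset E_1$ be the line subbundle generated by $\beta$.
It is the kernel of $\gamma$, and the only proper non-zero invariant
subbundles are $F$ and $F\oplus E_2$. If the latter had degree $0$ it
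would split off, and $\gamma$ would vanish. So $\deg F<-k$.
Conversely, this inequality implies stability.

Let $D$ and $D'$ be the zero divisors of $\beta$ and $\gamma$, and put
$j=\deg D$. Then $F=LK^{-1}(D)$ and $E_1/F=LK(-D')$. Hence
$\deg D'=j+3k$, and stability says that $j<m$. The object is
determined by $D$, $D'$ and an arbitrary extension class in
$H^1(K^{-2}(D+D'))$, a space of dimension $r_j$. These data vary
algebraically in any reduced family with constant $j$, and $j$ is
upper semicontinuous. This gives the stratification.

The group $H^i_c(\cC_j)$ is pure of weight $i$, and $H^{i-1}(\cN)$ has
weights at most $i-1$ because $\cN$ is projective \cite{deligne}. So
all connecting maps in the compactly supported cohomology sequences of
the stratification vanish, and the formula follows.
\end{proof}

The bases of the bundles $\cC_j$ are, up to the factor $\Jac X$, the
critical submanifolds of length $3$ in \cite{gothen}, and the numbers
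$2r_j$ are their Morse indices.

\section{The minimum: Bradlow pairs at a critical parameter}
\label{sec:pairs}

Let $m,k\geq1$ be arbitrary. Write $N=N(m,k)$, and let $\fN$ be the
stack of semistable pairs. For $i\leq m$, the split pairs
$(\mathcal{O}(D)\oplus F,1_D)$ with $\deg D=i$ form the stack
\[
  \fZ_i=S^iX\times\Pic^{2m+k-i}X\times B\C^*.
\]
The strictly poly-stable locus in $N$ is the homeomorphic image of
$Z=S^mX\times\Pic^{m+k}X$. In this section $\chi$ denotes the
pull-back under the determinant map of any non-trivial rank one local
system on $\Pic^{2m+k}X$.

The Poincar\'e series of $\fN$ is known \cite{ww1}. We derive it from
the strata used by Thaddeus \cite{thaddeus}, since we also need
twisted coefficients.

\begin{prop}\label{prop:stack}
The stack $\fN$ is smooth, $H^*(\fN;\chi)=0$, and
\[
  P_t(\fN)=\frac{(1+t)^{2g}}{1-t^2}
  \Bigl(\sum_{i=0}^{m}t^{2i}S_i-\sum_{i=0}^{m-1}t^{2r_i}S_i\Bigr).
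\]
\end{prop}

\begin{proof}
Let $\fU$ be the stack of all pairs with at most $m$ zeros. It is
smooth, because $\Phi\colon H^1(\End V)\to H^1(V)$ is onto, and $\fN$
is open in it. Over $\fZ_i$ there are vector bundles with fibres
$H^1(F^{-1}(D))$ and $H^0(F|_D)$, of ranks $r_i$ and $i$, on which
$\C^*$ acts with weights $\pm1$. They parametrize the extensions
between $(\mathcal{O}(D),1_D)$ and $(F,0)$ in the two possible
directions.

The total space of the first is the locus of pairs with exactly $i$
zeros. For $i\leq m$ these loci stratify $\fU$. The total space of the
second is the locus of pairs having a line subbundle of degree
$2m+k-i$. For $i<m$ these loci stratify $\fU\setminus\fN$. Along
$\fZ_i$, the normal bundle of either locus is the other vector bundle.
By the Atiyah--Bott criterion \cite[Proposition 13.4]{ab}, all the
Gysin sequences split, which gives the formula. The same sequences
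give the vanishing statement, since $\chi$ is non-trivial on the
Picard factor of $\fZ_i$ and so $H^*(\fZ_i;\chi)=0$.
\end{proof}

The next proposition adapts the method of \cite{clm}.

\begin{prop}\label{prop:sequence}
We have $H^*(N;\chi)=0$, and there is an exact sequence
\[
  \cdots\to H^i(N)\to H^i(\fN)\to H^i(\fZ_m)/H^i(Z)
  \to H^{i+1}(N)\to\cdots
\]
whose middle map is induced by restriction.
\end{prop}

\begin{proof}
The map $\pi\colon\fN\to N$ is an isomorphism over $N\setminus Z$. A
point of $Z$ has automorphism group $\C^*$. By Luna's slice theorem
\cite{luna}, near such a point $\pi$ is analytically isomorphic to
$[T/\C^*]\to T/\!/\C^*$ for a linear representation $T$. The origin of
$T/\!/\C^*$ has a basis of neighbourhoods with star-shaped preimages
in $T$. So restriction identifies the stalk of $R^i\pi_*\Q$ with
$H^i(B\C^*)$. It follows that the cone of $\Q_N\to R\pi_*\Q$ maps
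isomorphically to the cone of $\Q_Z\to R(\pi|_{\fZ_m})_*\Q$. Taking
cohomology gives the sequence. If we first tensor with $\chi$, then
all terms other than $H^*(N;\chi)$ vanish.
\end{proof}

Let $C$ be the cokernel of the middle map and $C_m(t)$ its Poincar\'e
series; we shall see that this does not depend on $k$. Then
\begin{equation}\label{eq:comparison}
  P_t(N)=P_t(\fN)-\frac{t^2(1+t)^{2g}}{1-t^2}S_m+(1+t)C_m(t).
\end{equation}

We now give a presentation of $C$. Take a symplectic basis
$e_1,\dots,e_{2g}$ of $H^1(X)$, with $e_ie_{i+g}=e_0$ the positive
generator of $H^2(X)$. On $\fZ_m\times X$ write
\begin{align*}
  c_1(\mathcal{O}(D))&=\eta+\textstyle\sum\xi_ie_i+me_0,\\
  c_1(F)&=u+\textstyle\sum\theta_ie_i+(m+k)e_0,
\end{align*}
and put
\[
  y=\frac{\eta-u}{2},\quad \delta_i=\frac{\xi_i-\theta_i}{2},\quad
  s_i=\frac{\xi_i+\theta_i}{2},\quad
  \omega=\sum_{i=1}^g\delta_i\delta_{i+g},\quad \kappa=\frac k2.
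\]
Let $\Lambda=\Lambda(\delta,s)=\Lambda(\xi,s)$ be the complex exterior
algebra on these $4g$ odd generators, and let $B=\Lambda[y,\eta]$.
Then $H^*(\fZ_m)=B/I$, where $I$ is generated by the relations in
$H^*(S^mX)$. Macdonald \cite[(6.3)]{macdonald} showed that the space
of these relations is spanned by the elements obtained from the
monomials in $\xi$ and $\eta$ with more than $m$ factors by replacing
each $\xi_i\xi_{i+g}$ which occurs by $\xi_i\xi_{i+g}-\eta$. At fixed
$s$ we have $\partial/\partial\xi_i=\partial/\partial\delta_i$, so
\begin{equation}\label{eq:macdonald}
  I=e^{-\eta\Delta}\bigl((\xi_1,\dots,\xi_{2g},\eta)^{m+1}\bigr),
  \qquad
  \Delta=\sum_{i=1}^g\frac{\partial}{\partial\delta_{i+g}}
  \frac{\partial}{\partial\delta_i}.
\end{equation}

Wentworth and Wilkin \cite[Theorem 1.2]{ww1} proved Kirwan
surjectivity for pairs: $H^*(\fN)$ is generated by the K\"unneth
components of the Chern classes of the universal bundle. On
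$\fZ_m\times X$ we have
\[
  \tfrac14c_1^2-c_2=\bigl(y+\textstyle\sum\delta_ie_i-\kappa e_0\bigr)^2
  =y^2+2\sum y\delta_ie_i-2(\kappa y+\omega)e_0.
\]
Let $R\subset B$ be the subalgebra generated by $\eta-y$, $s_i$,
$y^2$, $y\delta_i$ and $\kappa y+\omega$. Since $H^*(Z)$ is the image
of $\Lambda[\eta]$, we obtain
\begin{equation}\label{eq:C}
  C=B/(I+R+\Lambda[\eta]).
\end{equation}
We shall use the Lefschetz decomposition
\[
  \Lambda(\delta)=\bigoplus_{j=0}^g\bigoplus_{l=0}^{g-j}\omega^l\Prim_j,
  \qquad \dim\Prim_j=\binom{2g}{j}-\binom{2g}{j-2}.
\]

Before studying \eqref{eq:C} we dispose of the case $k=0$ of
Proposition~\ref{prop:cone}. Then $\cN$ is the quotient of
$\cN_0\times\Jac X$ by the $2$-torsion points, where
$\cN_0=\Hom(\pi_1X,SU(2))/SU(2)$. This finite group acts trivially on
cohomology \cite{dww}. The Betti numbers of $\cN_0$ are due to
Cappell, Lee and Miller \cite{clm}, and in our notation they are
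obtained as follows. In the exact sequence, $H^*(\fN)$ is replaced by
the equivariant cohomology of $\Hom(\pi_1X,SU(2))$, whose generators
and Poincar\'e series are given in \cite{ab}. The rings $H^*(\fZ_m)$
and $H^*(Z)$ are replaced by the invariants of
$(\delta,y)\mapsto(-\delta,-y)$ in $\Lambda(\delta)[y]$ and
$\Lambda(\delta)$. The image of restriction is generated by $y^2$,
$y\delta_i$ and $\omega$. So the cokernel is the sum of the spaces
$y^p\omega^l\Prim_j$ with $0<p<j$ and $j-p$ even. Thus for $k=0$
\begin{multline}\label{eq:k0}
  \frac{P_t(\cN)}{(1+t)^{2g}}
  =\frac{(1+t^3)^{2g}-t^{2g+2}(1+t)^{2g}}{(1-t^2)(1-t^4)}\\
  -\frac{t^2}{2}\Bigl(\frac{(1+t)^{2g}}{1-t^2}
  -\frac{(1-t)^{2g}}{1+t^2}\Bigr)\\
  +(1+t)\sum_{\substack{0<p<j\leq g\\ j-p\text{ even}}}
  \dim(\Prim_j)\,t^{j+2p}\,[g-j+1].
\end{multline}

\section{The cokernel: two filtrations on representations of $Sp(4)$}
\label{sec:cokernel}

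\subsection*{The dual problem}
The $Sp(2g)$-invariant quadratic operators on $\Lambda$ form a copy of
the Lie algebra $\mathfrak{sp}(4)$; see \cite{howe}. We use their
transposes, which act on $\Lambda^*$. In particular, put
$Q=\Delta\tr$ and
\[
  H_1=\bigl(\textstyle\sum\delta_i\partial_{\delta_i}\bigr)\tr-g,\quad
  H_2=\bigl(\sum s_i\partial_{s_i}\bigr)\tr-g,\quad
  Y=\bigl(\sum s_i\partial_{\delta_i}\bigr)\tr.
\]
Then $H_1,H_2$ is the standard basis of a Cartan subalgebra, $Y$ is a
root vector of weight $(1,-1)$, and $(Q,H_1,\omega\tr)$ is an
$\mathfrak{sl}(2)$-triple.

Let $W_{a,b}$ be the irreducible representation of highest weight
$(a+b,a)$. The character of $\Lambda^*$ is
$(t_1+2+t_1^{-1})^g(t_2+2+t_2^{-1})^g$. Multiply it by the Weyl
denominator and take the coefficient of $t_1^{a+b+2}t_2^{a+1}$. This
shows that $W_{a,b}$ occurs in $\Lambda^*$ when $a+b\leq g$, with
multiplicity
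\begin{multline}\label{eq:mult}
  c_{a,b}=\frac{(a+1)(b+1)(a+b+2)(2a+b+3)}{(g+2)^2(2g+2)(2g+3)}\\
  \cdot\binom{2g+4}{g-a-b}\binom{2g+4}{g+1-a}.
\end{multline}

Every finite-dimensional representation $W$ carries the following two
filtrations. The operator $H_1+Y$ is conjugate to $H_1$. We say that
$w\in W$ has \emph{order} at most $q$ if it is a sum of eigenvectors
of $H_1+Y$ with eigenvalues at most $q$. This extends to $W[h]$, where
$h$ is a variable of order $1$. On $\Lambda^*$, the operator $H_1+Y+g$
is the transpose of $\sum\xi_i\partial_{\delta_i}$, which counts the
factors $\xi_i$ in a monomial in $\xi$ and $s$.

We say that $w$ has \emph{spin} at most $n$ if it lies in a sum of
irreducible modules of highest weight at most $n$ for our
$\mathfrak{sl}(2)$-triple. Realize the module of highest weight $n$ on
the polynomials of degree at most $n$ in a variable $\zeta$, with
$Q=\partial_\zeta$ and $\omega\tr=n\zeta-\zeta^2\partial_\zeta$. The
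corresponding isotypic component $w^{[n]}$ of $w$ is then a polynomial
in $\zeta$ with coefficients in the multiplicity space. On polynomials
in $\zeta$ and $h$ we use the injective operator
\[
  \vartheta=\zeta-\partial_h.
\]

\begin{prop}\label{prop:dual}
The graded dual of $C$ is the space of sequences $(F_p)_{p\geq1}$ in
$\Lambda^*[h]$ with the following properties.
\begin{enumerate}
\item $F_p$ has order at most $m-g$ and spin at most $g+1-p$.
\item $F_1^{[g]}=0$, and for $0\leq n<g$ there is a polynomial
$\psi_n$ with
\[
  F_{g-n+1}^{[n]}=\vartheta\psi_n,\qquad
  F_{g-n}^{[n]}=(h-Q)\vartheta\psi_n-\kappa\psi_n.
\]
\end{enumerate}
A term $wh^i$ of $F_p$, where $w$ is an eigenvector of $H_1+H_2$ with
eigenvalue $\wt(w)$, has degree $2g+\wt(w)+2i+2p$.
\end{prop}

\begin{proof}
Encode a homogeneous linear form $f$ on $B$ by the polynomials
$f_p\in\Lambda^*[h]$, $p\geq0$, given by
$f_p(\lambda)=f(y^pe^{h\eta}\lambda)$. Put $F_p=e^{-Q\partial_h}f_p$,
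so that $F_p(\lambda)=f(e^{-\eta\Delta}y^pe^{h\eta}\lambda)$. By
\eqref{eq:macdonald}, $f$ kills $I$ if and only if, for all $p$ and
$i$, the coefficient of $h^i$ in $F_p$ kills the monomials with more
than $m-i$ factors $\xi$. This says that each $F_p$ has order at most
$m-g$. Also, $f$ kills $\Lambda[\eta]$ if and only if $f_0=0$.

Since $\kappa\neq0$, the elements $y^2$, $y^2\omega$ and
$\kappa y+\omega$ generate the algebra
$\C[\kappa y+\omega]+y^2\C[y,\omega]$. Put
$\Lambda_j=\Prim_j\otimes\Lambda(s)$. By the Lefschetz decomposition,
$R$ is the sum over $0\leq j\leq g$ of the spaces
\[
  y^{j+2}\,\C[y,\eta,\omega]\,\Lambda_j
  \qquad\text{and}\qquad
  y^j\,\C[\eta-y,\kappa y+\omega]\,\Lambda_j.
\]
Let $n=g-j$. The form $f$ kills the first space if and only if
$f_p^{[n]}=0$ for $p\geq j+2$. In that case, for
$\lambda\in\Lambda_j$ and $l\geq0$,
\[
  f\bigl(y^je^{h(\eta-y)}(\kappa y+\omega)^l\lambda\bigr)
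  =(f_j-hf_{j+1})(\omega^l\lambda)
  +l\kappa f_{j+1}(\omega^{l-1}\lambda).
\]
The multiplicity space in spin $n$ is $\Lambda_j^*$, and
$\lambda\mapsto w(\omega^l\lambda)/l!$ is the coefficient of
$\zeta^{n-l}$ in $w^{[n]}$. So $f$ kills the second space as well if
and only if
\[
  f_j^{[n]}=(h-\kappa/\zeta)f_{j+1}^{[n]}.
\]
This forces $\zeta$ to divide $f_{j+1}^{[n]}$. For $j=0$ and $f_0=0$
it says that $f_1^{[g]}=0$. Finally, $e^{-Q\partial_h}$ preserves spin
and degree, and conjugates $h$ to $h-Q$ and $\zeta$ to $\vartheta$.
\end{proof}

These conditions involve only the action of $\mathfrak{sp}(4)$. We may
therefore solve them in each $W_{a,b}$ separately.

\subsection*{A basis adapted to both filtrations}
The standard representation has a basis $v_0,v_1,x_0,x_1$ of weights
$(-1,0)$, $(1,0)$, $(0,-1)$, $(0,1)$, which we normalize by
\[
  Qv_0=v_1,\qquad Yx_1=v_1,\qquad Yv_0=-x_0.
\]
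The vectors $v_1$, $z_1=v_1-x_1$, $x_0$ and $z_0=v_0+x_0$ are
eigenvectors of $H_1+Y$, with eigenvalues $1,0,0,-1$. Introduce a
second, primed, copy of the standard representation and write
$[v,w]=vw'-wv'$. Take the polynomial ring in the eight variables
modulo the invariant $[v_0,v_1]+[x_0,x_1]$. In this ring, $W_{a,b}$ is
the span of the products of $a$ brackets and $b$ unprimed variables
\cite{howe}. We call $(a,b)$ the \emph{type} of its elements.

The components $w^{[n]}$ are easy to compute in this model. The
polynomial ring in $v_0,v_1,v_0',v_1'$ is the tensor product of the
polynomials in $[v_0,v_1]$ with the harmonic polynomials, and the
harmonic polynomials of degree $n$ are isotypic of spin $n$. Replacing
$[v_0,v_1]$ by $-[x_0,x_1]$, we see that each $w$ has a unique
representative which is harmonic in these four variables. We obtain
$w^{[n]}$ from its part of degree $n$ by the substitution
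\[
  v_1=\nu,\quad v_0=\zeta\nu,\quad v_1'=\nu',\quad v_0'=\zeta\nu',
\]
which kills $[v_0,v_1]$ and is injective on harmonic polynomials. If
$w$ has any representative of degree at most $n$ in the four
variables, it follows that $w$ has spin at most $n$, and that
$w^{[n]}$ and $w^{[n-1]}$ are obtained by substituting in the parts of
degree $n$ and $n-1$ of that representative. Thus the top component is
multiplicative, and the next one obeys the Leibniz rule.

Put $e=[x_0,x_1]$, $\mu=\nu x_1'-x_1\nu'$ and
$\rho=\nu x_0'-x_0\nu'+\zeta\mu$. Then
\[
  x_0=\bar x_0+x_1\rho/\mu,\qquad\text{where}\quad
  \bar x_0=\nu e/\mu-\zeta x_1.
\]
The six elements $\zeta,\rho,\nu,x_1,e,\mu$ are algebraically
independent. We grade the ring
\[
  \cL=\C[\zeta,\rho,\nu,x_1,e,\mu^{\pm1}]
\]
by giving them the \emph{orders} $-1,-1,0,1,1,1$. The order of an
element of $\cL$ or $\cL[h]$ is that of its highest homogeneous part,
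which we call its \emph{leading form}. The ring $\cL$ is also graded
by type, and by spin, which is the total degree in $\mu,\nu,\rho$.

The following table lists bases of $W_{0,1}$ and $W_{1,0}$. For the
last row, note that $G=[v_1,x_0]+[v_0,x_1]+2e$. The sixth bracket is
$[z_1,x_0]=G-A_1$.
\[
\begin{array}{l|r|c|c|c|c}
 w&\text{order}&\text{spin }n&w^{[n]}&\text{its leading form}&w^{[n-1]}\\
 \hline
 x_0&0&0&x_0&\bar x_0&0\\
 x_1&1&0&x_1&x_1&0\\
 z_1&0&1&\nu&\nu&-x_1\\
 z_0&-1&1&\zeta\nu&\zeta\nu&x_0\\
 \hline
 e=[x_0,x_1]&1&0&e&e&0\\
 A_0=[z_1,x_1]&1&1&\mu&\mu&0\\
 A_1=[z_0,x_1]&0&1&\zeta\mu&\zeta\mu&e\\
 A_2=[x_0,z_0]&-1&1&\zeta^2\mu-\zeta\rho&\zeta^2\mu&0\\
 G=[z_1,z_0]&-1&1&\rho&\rho&2e
\end{array}
\]
In each row, $w$ and $w^{[n]}$ have the same order.

Let $\mathcal{A}$ be the set of
$\alpha=(\alpha_1,\dots,\alpha_7)\in\Z_{\geq0}^7$ with
\begin{equation}\label{eq:index}
  \alpha_3\alpha_5=0,\qquad \alpha_7\leq2\alpha_4+\alpha_5.
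\end{equation}
For $\alpha\in\mathcal{A}$ put
\[
  M_\alpha=\bar x_0^{\alpha_1}x_1^{\alpha_2}e^{\alpha_3}\mu^{\alpha_4}
  \nu^{\alpha_5}\rho^{\alpha_6}\zeta^{\alpha_7}.
\]
Let $w_\alpha$ be the product of
$x_0^{\alpha_1}x_1^{\alpha_2}e^{\alpha_3}G^{\alpha_6}$ with $\alpha_4$
factors $A_i$ and $\alpha_5$ factors $z_i$, chosen so that the leading
forms in the table multiply to $M_\alpha$. Adding up the types, spins,
orders and weights of the factors gives
\begin{equation}\label{eq:statistics}
\begin{gathered}
  a(\alpha)=\alpha_3+\alpha_4+\alpha_6,\qquad
  b(\alpha)=\alpha_1+\alpha_2+\alpha_5,\\
  n(\alpha)=\alpha_4+\alpha_5+\alpha_6,\qquad
  o(\alpha)=\alpha_2+\alpha_3+\alpha_4-\alpha_6-\alpha_7,\\
  \wt(\alpha)=\alpha_2-\alpha_1+2\alpha_4+\alpha_5-2\alpha_7.
\end{gathered}
\end{equation}

The term of $M_\alpha$ with the lowest power of $\zeta$ is obtained by
replacing $\bar x_0$ by $\nu e/\mu$. Since $\alpha_3\alpha_5=0$, this
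term determines $\alpha$. So the $M_\alpha$ are linearly independent,
and a combination of them is divisible by $\zeta^i$ only if each of
its terms has $\alpha_7\geq i$. Let $\cT$ be their span, and put
\[
  \cT'=\{\psi\in\cL:\zeta\psi\in\cT\},\qquad
  \cT''=\{\psi\in\cL:\zeta^2\psi\in\cT\}.
\]
These are spanned by the $M_\alpha$ for which
$2\alpha_4+\alpha_5-\alpha_7$ is at least $1$, respectively $2$.

Let $\cS$ be the span of all components $w^{[n]}$ of all elements of
all $W_{a,b}$, and put $\cS'=\{\psi\in\cL:\zeta\psi\in\cS\}$. Finally,
let $\partial$ be the derivation of $\cL$ with
\[
  \partial\zeta=e/\mu,\quad \partial\rho=2e,\quad \partial\nu=-x_1,
  \quad \partial x_1=\partial e=\partial\mu=0.
\]

\begin{prop}\label{prop:basis}
\begin{enumerate}
\item The $w_\alpha$ of type $(a,b)$ with $n(\alpha)\leq n$ and
$o(\alpha)\leq q$ form a basis of the space of elements of $W_{a,b}$
of spin at most $n$ and order at most $q$.
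\item $\cS$ and $\cT$ are subrings of $\cL$. The leading forms of
$\cS$ span $\cT$, and those of $\cS'$ span $\cT'$.
\item Let $\varphi,\varphi'\in\cS$ have type $(a,b)$ and spins $n$ and
$n-1$. There is a $w\in W_{a,b}$ of spin at most $n$ and order at most
$q$ with $w^{[n]}=\varphi$ and $w^{[n-1]}=\varphi'$ if and only if
both $\varphi$ and $\varphi'-\partial\varphi$ have order at most $q$.
\end{enumerate}
\end{prop}

\begin{proof}
The orders in the table are exactly the eigenvalues of $H_1+Y$ on
$W_{0,1}$ and $W_{1,0}$, counted with multiplicity. So the two bases
are adapted to the order filtration. Hence the elements of $W_{a,b}$
of order at most $q$ are spanned by products of the nine generators
whose orders add up to at most $q$. The Pl\"ucker relations read
\begin{gather*}
  z_1e=x_0A_0+x_1(A_1-G),\qquad z_0e=x_0A_1+x_1A_2,\\
  z_0A_0-z_1A_1=x_1G,\qquad z_0A_1-z_1A_2=(z_0-x_0)G,\\
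  A_1^2-A_0A_2=(A_1-e)G.
\end{gather*}
In each relation, every term on the right contains one of $x_0$,
$x_1$, $G$, and its total order is at most that of the terms on the
left. The first two relations eliminate products containing both $e$
and some $z_i$. The other three move a power of $\zeta$ in the leading
forms from any factor $z_i$ or $A_i$ to any other. By descending
induction on the number of factors $x_0$, $x_1$, $G$, every product of
total order at most $q$ is a combination of $w_\alpha$ with
$o(\alpha)\leq q$.

The element $w_\alpha$ has spin at most $n(\alpha)$, and its component
in that spin has leading form $M_\alpha$. So these top components are
linearly independent. It follows that the $w_\alpha$ are a basis
adapted to the spin filtration too, which proves (1). It also follows
that their top components are a basis of $\cS$ adapted to the order in
$\cL$. Those with $\alpha_7\geq1$ are divisible by $\zeta$. This and
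the multiplicativity of top components give (2).

For (3), inspect the table. The difference
$w^{[n-1]}-\partial w^{[n]}$ is $x_1\rho/\mu$ for $z_0$ and
$e\rho/\mu$ for $A_2$, both of order $-1$. It is zero in the other
rows. So the condition is necessary for the generators, hence for the
$w_\alpha$ by the Leibniz rule, and hence in general by (1).
Conversely, suppose that it holds. Using the basis, choose $w$ of spin
at most $n$ and order at most $q$ with $w^{[n]}=\varphi$. Then
$\varphi'-w^{[n-1]}$ has order at most $q$. It is therefore the top
component of an element of spin at most $n-1$ and order at most $q$,
which we add to $w$.
\end{proof}

\subsection*{The remaining equation}
On $\cL$ the operator $Q$ is the derivation with $Q\zeta=1$ and
$Q\rho=\mu$ which kills the other four generators. Put
\[
  \nabla=Q+\partial,\qquad \tau=\mu+2e.
\]
Then $\nabla$ is the sum of $\tau\partial_\rho$, which is homogeneous
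of order $2$, and a derivation which is homogeneous of order $1$. Also
$\nabla\tau=0$. By Proposition~\ref{prop:basis}(3), if
$\varphi\in\cS[h]$ has order at most $q$ then
\begin{equation}\label{eq:almost}
  \nabla\varphi\in\cS[h]+\{\text{elements of order at most }q\}.
\end{equation}
Define an operator $\cD$ on $\vartheta\cL[h]$ by
\begin{equation}\label{eq:D}
  \cD(\vartheta\psi)=(h-\nabla)\vartheta\psi-\kappa\psi
  =\vartheta(h-\nabla)\psi-(\kappa+e/\mu)\psi.
\end{equation}
The two expressions agree because the commutator of $h-\nabla$ and
$\vartheta$ is $1-\nabla\zeta=-e/\mu$.

The part of $\cS'$ of spin $n$ consists of the polynomials of degree
less than $n$ in $\zeta$ with coefficients in the multiplicity spaces.
In particular $\cS'\subset\cS$, and the $\psi_n$ of
Proposition~\ref{prop:dual} lie in $\cS'[h]$. The leading forms of
$\vartheta\cS'[h]$ span $\vartheta\cT'[h]$, because $\vartheta$ is
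injective and homogeneous.

We write a subscript $0$ for the parts of $\cT$, $\cT'$ and $\cT''$
not involving $\rho$. The derivative $\partial_\zeta$, now taken at
fixed $\rho$, preserves all these spaces, since
$\partial_\zeta\bar x_0=-x_1$. As $e^{-\partial_\zeta\partial_h}$
conjugates $\zeta$ to $\vartheta$, we get
\begin{equation}\label{eq:divide}
  \cT[h]\cap\vartheta\cL[h]=\vartheta\cT'[h],\qquad
  \cT'_0[h]\cap\vartheta\cL[h]=\vartheta\cT''_0[h].
\end{equation}

\begin{prop}\label{prop:operator}
Let $\sigma\in\vartheta\cT'[h]$ be non-zero and homogeneous of order
$q$, and consider the elements $\varphi\in\vartheta\cS'[h]$ with
leading form $\sigma$.
\begin{enumerate}
\item The order of $\cD\varphi$ is at most $q+2$. It is at most $q+1$
if and only if $\sigma\in\vartheta\cT'_0[h]$.
\item One can choose $\varphi$ so that $\cD\varphi$ has order at most
$q$ if and only if $\sigma\in\tau\vartheta^2\cT''_0[h]$. If $\sigma$
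involves only spins at most $n$, then $\varphi$ can be chosen with the
same property.
\end{enumerate}
\end{prop}

\begin{proof}
The part of $\cD\varphi$ of order $q+2$ is $-\tau\partial_\rho\sigma$,
and there is no higher part. This proves (1).

For (2), we first define a linear map
$\bar\nabla\colon\cT_0\to\cT/\tau\cT$. Lift a homogeneous element of
$\cT_0$ of order $r$ to an element of $\cS$ with that leading form,
and apply $\nabla$. The result has order at most $r+1$, and by
\eqref{eq:almost} its part of order $r+1$ lies in $\cT$. Another lift
changes this part by an element of
$\tau\partial_\rho\cT\subseteq\tau\cT$. So its class is well defined.
Since $\tau\in\cS$ and $\nabla\tau=0$, the map $\bar\nabla$ kills
$\tau\cT_0$.

Suppose that $\cD\varphi$ has order at most $q$. By (1),
$\sigma=\vartheta\psi$ with $\psi=\sum\psi^{(i)}h^i\in\cT'_0[h]$.
Taking the part of order $q+1$ in the first expression in
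\eqref{eq:D}, we find
\[
  h\vartheta\psi-\bar\nabla\vartheta\psi-\kappa\psi=0
  \quad\text{in }(\cT/\tau\cT)[h].
\]
If some $\psi^{(i)}$ is not in $\tau\cT'_0$, take the largest such
$i$. The coefficient of $h^{i+1}$ gives $\zeta\psi^{(i)}\in\tau\cT$.
The quotient $\zeta\psi^{(i)}/\tau\in\cT$ is divisible by $\zeta$ and
does not involve $\rho$. So $\psi^{(i)}\in\tau\cT'_0$, a
contradiction. Thus $\psi\in\tau\cT'_0[h]$.

The second expression in \eqref{eq:D} shows that
$(\kappa+e/\mu)\psi\in\vartheta\cL[h]$. The quotient
$\cL[h]/\vartheta\cL[h]$ is a free module over $\C[e,\mu^{\pm1}]$, so
$\psi/\tau\in\vartheta\cL[h]$. Now \eqref{eq:divide} gives
$\sigma\in\tau\vartheta^2\cT''_0[h]$.

Conversely, let $\sigma=\tau\sigma_1$ with
$\sigma_1\in\vartheta^2\cT''_0[h]$. Choose
$\varphi_1\in\vartheta\cS'[h]$ with leading form $\sigma_1$, which has
order $q-1$. By (1), $\cD\varphi_1$ has order at most $q$. Its part
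$\sigma_2$ of order $q$ lies in $\cT[h]$ by \eqref{eq:almost}. It also
lies in $\vartheta\cL[h]$, by the second expression in \eqref{eq:D}.
So $\sigma_2\in\vartheta\cT'[h]$. Since $\cT'=\cT'_0[\rho]$, there is
a $\sigma_3\in\vartheta\cT'[h]$, homogeneous of order $q-1$, with
$\partial_\rho\sigma_3=\sigma_2$. Lift it to
$\varphi_3\in\vartheta\cS'[h]$ of order at most $q-1$ and put
$\varphi=\tau\varphi_1+\varphi_3$. This has leading form $\sigma$, and
the part of $\cD\varphi$ of order $q+1$ is
$\tau\sigma_2-\tau\partial_\rho\sigma_3=0$.

If the spins in $\sigma$ are at most $n$, then those in $\sigma_1$ are
at most $n-1$. Lifts can be chosen spin by spin, $\cD$ does not raise
spin, and integration in $\rho$ raises it by one. This gives the last
assertion.
\end{proof}

To record the three possibilities, define for $\alpha\in\mathcal{A}$
\[
  \varepsilon(\alpha)=
  \begin{cases}
   \infty&\text{if }\alpha_7=0,\\
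   2&\text{if }\alpha_7>0\text{ and }\alpha_6>0,\\
   0&\text{if }\alpha_6=0,\ \alpha_4>0\text{ and }
      2\leq\alpha_7\leq2\alpha_4+\alpha_5-2,\\
   1&\text{otherwise.}
  \end{cases}
\]

\begin{prop}\label{prop:C}
The Poincar\'e series of $C$ is the polynomial
\begin{equation}\label{eq:Cm}
  C_m(t)=\sum_{\alpha}c_{a,b}\,t^{2g+2+\wt}
  \Bigl([g-n-1]\,[\ell]+t^{2(g-n)}[\ell-\varepsilon]\Bigr).
\end{equation}
Here $a,b,n,o,\wt$ are the functions \eqref{eq:statistics} of
$\alpha$, $\ell=m-g-o+1$, $c_{a,b}$ is given by \eqref{eq:mult}, and
$[-\infty]=0$. The sum is over the finitely many
$\alpha\in\Z_{\geq0}^7$ which satisfy \eqref{eq:index}, $a+b\leq g$
and $n<g$.
\end{prop}

\begin{proof}
We count the sequences of Proposition~\ref{prop:dual} with values in
$W_{a,b}[h]$. Put $q=m-g$, and send such a sequence to
$\varphi=\sum_{n<g}\vartheta\psi_n$.

The kernel of this map consists of the sequences in which $F_p$ has
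order at most $q$ and spin at most $g-1-p$. By
Proposition~\ref{prop:basis}(1) it has a basis given by the terms
$w_\alpha h^i$ in $F_p$, where $1\leq p\leq g-1-n(\alpha)$ and
$0\leq i\leq q-o(\alpha)$. This accounts for the first summand in
\eqref{eq:Cm}.

Apply Proposition~\ref{prop:basis}(3) to the coefficients of each
$F_p$. It shows that the image consists of those
$\varphi\in\vartheta\cS'[h]$, of type $(a,b)$ and involving only spins
less than $g$, for which both $\varphi$ and $\cD\varphi$ have order at
most $q$. We count their leading forms. By
Proposition~\ref{prop:operator}, and subject to the same conditions on
type and spin, these fill out
\[
  \vartheta\cT'[h],\qquad \vartheta\cT'_0[h],\qquad
  \tau\vartheta^2\cT''_0[h]
\]
in orders at most $q-2$, in order $q-1$ and in order $q$ respectively.

The component of $\varphi$ of spin $n$ belongs to $F_{g-n+1}$. So the
cohomological degree of $\varphi$ is $4g+2$ plus its degree for the
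grading in which $\zeta,\rho,\nu,x_1,e,\mu,h$ have degrees
$-2,-2,-1,1,0,0,2$. The operators $\vartheta$, $\tau$ and $\cD$ are
homogeneous for this grading, and multiplication by $\tau$ raises the
highest spin by exactly one. The count is therefore unchanged if we
replace $\vartheta$ by $\zeta$ and $\tau$ by $\mu$. We are left with
the monomials $M_\alpha h^i$ such that $n(\alpha)<g$ and
$o(\alpha)+i\leq q-\varepsilon(\alpha)$, each in degree
$2g+\wt(\alpha)+2i+2(g-n(\alpha)+1)$. They give the second summand.
\end{proof}

\section{Poincar\'e polynomials}
\label{sec:poincare}

Proposition~\ref{prop:stack}, equation \eqref{eq:comparison} and
Proposition~\ref{prop:C} give the following result for $m\geq1$. It
also holds for $m=0$. Indeed $N(0,k)$ is homeomorphic to $\Pic^kX$,
and \eqref{eq:Cm} vanishes for $m=0$ because
$o(\alpha)\geq-n(\alpha)$.

\begin{thm}\label{thm:pairs}
For all $m\geq0$ and $k\geq1$, the moduli space of semistable rank $2$
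pairs of degree $2m+k$ at the parameter $m+k$ has Poincar\'e
polynomial
\begin{multline}\label{eq:pairs}
  P_t(N(m,k))=(1+t)\,C_m(t)\\
  +\frac{(1+t)^{2g}}{1-t^2}
  \Bigl((t^{2m}-t^2)S_m+\sum_{i=0}^{m-1}(t^{2i}-t^{2r_i})S_i\Bigr),
\end{multline}
where $r_i$ and $C_m(t)$ are given by \eqref{eq:r} and \eqref{eq:Cm}.
\end{thm}

With \eqref{eq:product} and Proposition~\ref{prop:cone} this proves
our main result.

\begin{thm}\label{thm:U21}
Let $d_1+d_2$ be divisible by $3$, and let $k=|d_1-2d_2|/3$ be at most
$g-1$. Put $m=2g-2-2k$. Then
$P_t(\cM_{d_1,d_2})=(1+t)^{2g}P_t(\cM'_k)$, and the $PU(2,1)$
component $\cM'_k$ has Poincar\'e polynomial
\[
  P_t(\cM'_k)=P_t(\cN)+\sum_{j=0}^{m-1}t^{2(5g-5-3k-2j)}S_jS_{j+3k}.
\]
Here $P_t(\cN)$ is given by \eqref{eq:pairs} if $k>0$ and by
\eqref{eq:k0} if $k=0$.
\end{thm}

The maximal case $k=g-1$ gives $P_t(\cM'_k)=(1+t)^{2g}$. For $g=2$ the
only other value is $k=0$, where
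\begin{multline}\label{eq:g2}
  P_t(\cM'_0)=1+4t+7t^2+8t^3+8t^4+8t^5\\
  +9t^6+16t^7+25t^8+12t^9+3t^{10}.
\end{multline}
The polynomial $C_m$ first contributes for $g=3$ and $k=1$. There
\[
  C_2(t)=14t^4+84t^5+209t^6+268t^7+160t^8,
\]
and
\begin{multline}\label{eq:g3}
  P_t(\cM'_1)=1+6t+16t^2+26t^3+31t^4+46t^5+116t^6+241t^7\\
  +303t^8+236t^9+221t^{10}+276t^{11}+287t^{12}+288t^{13}+288t^{14}\\
  +282t^{15}+236t^{16}+160t^{17}+70t^{18}+18t^{19}+2t^{20}.
\end{multline}

When $(d,3)=1$ the cohomology of the Higgs moduli space is pure. In
the present case $C_m$ counts the classes of lower weight.

\begin{prop}\label{prop:weights}
Let $0<k<g-1$ and $m=2g-2-2k$. The subspace of weight less than $i$ in
$H^i(\cM'_k)$ has dimension equal to the coefficient of $t^{i-1}$ in
$C_m(t)$. In particular, $H^5(\cM'_k)$ is not pure.
\end{prop}

\begin{proof}
By the proof of Proposition~\ref{prop:cone} we may replace $\cM'_k$ by
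$N$. The classes of weight less than $i$ die in $H^i(\fN)$, since
$\fN$ is smooth. The pairs in $\fN$ with fewer than $m$ zeros form the
smooth projective moduli space for a slightly larger parameter, and
this space maps onto $N$. So a class which dies in $H^i(\fN)$ has
weight less than $i$, by \cite[Proposition 8.2.5]{deligne}. Now apply
Proposition~\ref{prop:sequence}. For the last statement,
$\alpha=(2,0,0,g-2,0,0,2g-4)$ contributes a positive multiple of $t^4$
to \eqref{eq:Cm}.
\end{proof}

\section{Fixed determinant and the Euler characteristic}
\label{sec:fixed}

Let $\widetilde{\cM}_k\subset\cM_k$ be the locus where
$\det E_1\otimes E_2$ is trivial. It is homeomorphic to the moduli
space of reductive representations of $\pi_1X$ in $SU(2,1)$ with
degrees $(-k,k)$. By the reductions of Section~\ref{sec:higgs}, every
fixed determinant moduli space with $d$ divisible by $3$ is of this
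form. The projection $\widetilde{\cM}_k\to\cM'_k$ is the covering of
degree $3^{2g}$ pulled back from multiplication by $3$ on $\Jac X$
under the determinant map.

The weight argument of Proposition~\ref{prop:cone} applies to the
preimages of $\cN$ and of the $\cC_j$ in this covering. The cohomology
of each preimage is a sum of twisted cohomology groups, one for each
rank one local system $\chi$ on $\Jac X$ with $\chi^3$ trivial. The
trivial local system contributes $P_t(\cM'_k)$.

Let $\chi$ be non-trivial. Then $H^*(\cN;\chi)=0$. For $0<k<g-1$ this
is Proposition~\ref{prop:sequence}, and for $k=g-1$ the determinant
identifies $\cN$ with a Picard variety. For $k=0$, the pull-back of
$\chi$ to $\cN_0\times\Jac X$ is the non-trivial local system $\chi^2$
on the second factor. On $\cC_j$ the determinant is $L^3(D-D')$. Now
\[
  H^*(S^iX;\chi^{\pm1})=\textstyle\bigwedge^iH^1(X;\chi^{\pm1})
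\]
lies in degree $i$ and has dimension $\binom{2g-2}{i}$. So $\cC_j$
contributes only in degree $2r_j+2j+3k$, as in the smooth case
\cite{gothen}. This proves the following.

\begin{thm}\label{thm:SU21}
For $0\leq k\leq g-1$ and $m=2g-2-2k$, the $SU(2,1)$ representation
space $\widetilde{\cM}_k$ has Poincar\'e polynomial
\begin{multline*}
  P_t(\widetilde{\cM}_k)=P_t(\cM'_k)\\
  +(3^{2g}-1)\sum_{j=0}^{m-1}\binom{2g-2}{j}\binom{2g-2}{j+3k}
  t^{10g-10-3k-2j},
\end{multline*}
with $P_t(\cM'_k)$ as in Theorem~\ref{thm:U21}.
\end{thm}

Both \eqref{eq:k0} and \eqref{eq:pairs} show that $P_t(\cN)$ vanishes
at $t=-1$. The Euler characteristic of $\widetilde{\cM}_k$ is
therefore
\[
  (-1)^k\,3^{2g}\sum_{j=0}^{m-1}\binom{2g-2}{j}\binom{2g-2}{j+3k},
\]
which is non-zero exactly when $3k\leq2g-2$.

\begin{thebibliography}{99}

\bibitem{ab}
\textsc{M.~F. Atiyah} and \textsc{R.~Bott}, `The Yang--Mills equations
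over Riemann surfaces', \textit{Philos. Trans. Roy. Soc. London Ser.
A} 308 (1983) 523--615.

\bibitem{bradlow}
\textsc{S.~B. Bradlow}, `Special metrics and stability for holomorphic
bundles with global sections', \textit{J. Differential Geom.} 33
(1991) 169--213.

\bibitem{bgg}
\textsc{S.~B. Bradlow}, \textsc{O.~Garc{\'\i}a-Prada} and
\textsc{P.~B. Gothen}, `Surface group representations and
$U(p,q)$-Higgs bundles', \textit{J. Differential Geom.} 64 (2003)
111--170.

\bibitem{clm}
\textsc{S.~E. Cappell}, \textsc{R.~Lee} and \textsc{E.~Y. Miller},
`The action of the Torelli group on the homology of representation
spaces is nontrivial', \textit{Topology} 39 (2000) 851--871.

\bibitem{dww}
\textsc{G.~D. Daskalopoulos}, \textsc{R.~A. Wentworth} and
\textsc{G.~Wilkin}, `Cohomology of $SL(2,\C)$ character varieties of
surface groups and the action of the Torelli group', \textit{Asian J.
Math.} 14 (2010) 359--383.

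\bibitem{deligne}
\textsc{P.~Deligne}, `Th\'eorie de Hodge III', \textit{Inst. Hautes
\'Etudes Sci. Publ. Math.} 44 (1974) 5--77.

\bibitem{gothen}
\textsc{P.~B. Gothen}, `Topology of $U(2,1)$ representation spaces',
\textit{Bull. London Math. Soc.} 34 (2002) 729--738.

\bibitem{hitchin}
\textsc{N.~J. Hitchin}, `The self-duality equations on a Riemann
surface', \textit{Proc. London Math. Soc. (3)} 55 (1987) 59--126.

\bibitem{howe}
\textsc{R.~Howe}, `Perspectives on invariant theory: Schur duality,
multiplicity-free actions and beyond', \textit{The Schur lectures
(1992)}, Israel Math. Conf. Proc. 8 (1995) 1--182.

\bibitem{logares}
\textsc{M.~Logares}, `Betti numbers of parabolic $U(2,1)$-Higgs
bundles moduli spaces', \textit{Geom. Dedicata} 123 (2006) 187--200.

\bibitem{luna}
\textsc{D.~Luna}, `Slices \'etales', \textit{M\'em. Soc. Math. France}
33 (1973) 81--105.

\bibitem{macdonald}
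\textsc{I.~G. Macdonald}, `Symmetric products of an algebraic curve',
\textit{Topology} 1 (1962) 319--343.

\bibitem{ms}
\textsc{S.~Mozgovoy} and \textsc{O.~Schiffmann}, `Counting Higgs
bundles and type $A$ quiver bundles', \textit{Compos. Math.} 156
(2020) 744--769.

\bibitem{schmitt}
\textsc{A.~H.~W. Schmitt}, \textit{Geometric invariant theory and
decorated principal bundles} (European Mathematical Society, Z\"urich,
2008).

\bibitem{thaddeus}
\textsc{M.~Thaddeus}, `Stable pairs, linear systems and the Verlinde
formula', \textit{Invent. Math.} 117 (1994) 317--353.

\bibitem{ww1}
\textsc{R.~A. Wentworth} and \textsc{G.~Wilkin}, `Morse theory and
stable pairs', \textit{Variational problems in differential geometry},
London Math. Soc. Lecture Note Ser. 394 (2012) 142--181;
arXiv:1002.3124.

\bibitem{ww2}
\textsc{R.~A. Wentworth} and \textsc{G.~Wilkin}, `Cohomology of
$U(2,1)$ representation varieties of surface groups', \textit{Proc.
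London Math. Soc. (3)} 106 (2013) 445--476.

\bibitem{xia}
\textsc{E.~Z. Xia}, `The moduli of flat $PU(2,1)$ structures on
Riemann surfaces', \textit{Pacific J. Math.} 195 (2000) 231--256.

\end{thebibliography}
\end{document}
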